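\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{main-theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Tor}{\mathbb{T}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\tU}{\widetilde{\mathcal{U}}}
\newcommand{\V}{\mathcal{V}}
\DeclareMathOperator{\tr}{tr}

\title[An inverse problem for dynamical diffraction]{An inverse problem for dynamical diffraction\\ by periodic media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
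The inversion of dynamical diffraction consists in recovering the potential of a thick crystal from its scattering matrix. In the paraxial model, this matrix is the propagator at a single time of a Schr\"odinger equation on a flat torus, with depth playing the role of time. We settle the uniqueness question in every dimension and for potentials of any size. The scattering matrices at finitely many quasi-momenta determine every depth-dependent potential, up to gauge, if and only if the reciprocal lattice satisfies an explicit non-resonance condition. In the plane, the condition is that no two non-zero lattice vectors are orthogonal. A real depth-independent potential is determined up to a constant by one scattering matrix, whatever the lattice. We also characterize the rectangular boxes in which the propagator at a single time determines a compactly supported time-dependent potential.
\end{abstract}

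\maketitle

\section{Introduction}
A fast electron crossing a crystal of thickness $T$ is described, in the paraxial approximation, by a Schr\"odinger equation in which the depth $t\in(0,T)$ acts as time. The potential $V=V(t,x)$ is periodic in the transversal variable $x\in\R^n$. Let $\Lambda\subset\R^n$ be the reciprocal lattice, so that $V(t,\cdot)$ is a function on the torus
\[\Tor=\R^n/\{\gamma\in\R^n:\gamma\cdot\Lambda\subset2\pi\Z\}.\]
A wave with quasi-momentum $k\in\R^n$ has the form $e^{ik\cdot x}u(t,x)$, where
\begin{equation}\label{pb:IVP}
\left\{\begin{aligned}
&i\partial_tu=H_ku+Vu&&\text{in }(0,T)\times\Tor,\\
&u(0,\cdot)=f&&\text{in }\Tor,
\end{aligned}\right.
\qquad H_k=(-i\nabla+k)^2.
\end{equation}
We take $V$ in the class $\V$ of measurable complex-valued functions with $\int_0^T\|V(t,\cdot)\|_{L^\infty}^2\,\dd t<\infty$. Then $u(t,\cdot)=\U_t(k)f$, with $\U_t(k)$ bounded and invertible on $L^2(\Tor)$. The operator $\U_T(k)$ is the \emph{scattering matrix}. Its entries in the Fourier basis are the transition amplitudes between the beams with transversal momenta in $k+\Lambda$.

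The \emph{inversion problem of dynamical diffraction} asks for $V$ in terms of the scattering matrix. For potentials independent of depth and finitely many beams, inversion procedures were proposed by Spence \cite{Sp} and by Allen, Leeb and Spargo \cite{ALS}. Scattering matrices can now be retrieved from experiments \cite{B18,Pe}, and they are used to estimate the dependence of the potential on depth without tilting the sample \cite{B20}. These methods raise the question of whether the data determine $V$ at all, once all beams and all orders of multiple scattering are taken into account. We know of no earlier answer to this question.

The closest uniqueness theorems concern the whole space. Caro and Ruiz \cite{CR1,CR2} proved that the propagator at time $T$ in $\R^n$, $n\ge2$, determines a time-dependent potential with super-exponential decay. Time-independent integrable potentials were treated in \cite{CCPZ}, and stability in \cite{CZ}. These works rely on the decay of the potential and on a continuum of momenta. A crystal offers neither, and it turns out that the answer depends on the arithmetic of $\Lambda$.

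\begin{definition}
A vector $m\in\Lambda\setminus\{0\}$ is \emph{resonant} if the group $m\cdot\Lambda\subset\R$ is discrete. Otherwise $m\cdot\Lambda$ is dense, and $m$ is \emph{non-resonant}.
\end{definition}

If $n=1$, every non-zero vector is resonant. If $n\ge2$, a resonant vector is orthogonal to some non-zero vector of $\Lambda$, and for $n=2$ the converse holds as well. Thus, for $n\geq 2$, there are no resonant vectors when the entries $g_{ij}$, $i\le j$, of a Gram matrix of $\Lambda$ are linearly independent over $\Q$. This covers almost every lattice. On the other hand, the rectangular and hexagonal lattices do have resonant vectors.

We call $V_1$ and $V_2$ \emph{gauge equivalent} if $V_1-V_2$ is a function $c=c(t)$ with $\int_0^Tc\in2\pi\Z$. Such potentials have the same scattering matrices. In what follows, $\U^j_t(k)$ corresponds to $V_j$.

\begin{main-theorem}\label{th:main}
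Consider $n\ge1$, $T>0$ and a finite non-empty set $K\subset\R^n$. The implication
\[\U^1_T(k)=\U^2_T(k)\quad\forall k\in K\quad\Rightarrow\quad V_1\text{ and }V_2\text{ are gauge equivalent}\]
holds for all $V_1,V_2\in\V$ if and only if $\Lambda$ has no resonant vectors. When it fails, it fails for real potentials, which can be chosen smooth if $K$ is a single point.
\end{main-theorem}

Uniqueness is a consequence of the following result, valid for every lattice. We write $V(t,x)=\sum_{m\in\Lambda}\widehat V(t,m)e^{im\cdot x}$.

\begin{main-theorem}\label{th:modes}
Consider $V_1,V_2\in\V$ such that $\U^1_T(k)-\U^2_T(k)$ is compact for some $k\in\R^n$. Then $\widehat{V_1}(t,m)=\widehat{V_2}(t,m)$ for every non-resonant $m$ and almost every $t$.
\end{main-theorem}

For real potentials that do not depend on depth, the obstruction disappears.

\begin{main-theorem}\label{th:static}
Consider any lattice, any $T>0$, any $k\in\R^n$, and real $V_1,V_2\in L^\infty(\Tor)$ independent of $t$. If $\U^1_T(k)=\U^2_T(k)$, then $V_1-V_2$ is a constant in $(2\pi/T)\Z$.
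\end{main-theorem}

Our last result concerns a particle confined to a box $Q=(0,L_1)\times\dots\times(0,L_n)$. Here $\U^j_T$ denotes the propagator of $-\Delta+V_j$ on $L^2(Q)$ with Dirichlet boundary conditions.

\begin{main-theorem}\label{th:box}
Assume that $L_i^2/L_l^2\notin\Q$ for some $i,l$. If $V_1,V_2\in L^2((0,T);L^\infty(Q))$ coincide for $x$ in a neighbourhood of $\partial Q$, then
\[\U^1_T=\U^2_T\ \Rightarrow\ V_1=V_2.\]
If all the ratios $L_i^2/L_l^2$ are rational, then for every $T>0$ this implication fails for some real $V_1,V_2\in C_c^\infty((0,T)\times Q)$.
\end{main-theorem}

Let us outline the proof of Theorem \ref{th:modes}. A beam whose momentum $\xi\in k+\Lambda$ is large and almost orthogonal to $m$ only feels the average of $V$ over the hyperplanes orthogonal to $m$. In the limit we obtain an equation on a circle, with quasi-momentum $\lim m\cdot\xi/|m|^2$. Such directional averages are familiar from inverse spectral theory \cite{ERT} and from the study of semiclassical measures on tori \cite{AM}. If $m$ is non-resonant, every real number is a limit of this kind. Hence a single scattering matrix on $\Tor$ contains the scattering matrices on the circle for \emph{all} quasi-momenta.

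To solve the problem on the circle, we study
\[Z(t,k)=\U^1_t(k)\,\U^2_t(k)^{-1}-\Id.\]
We show that its entries extend to bounded entire functions of $k$, and then apply Liouville's theorem. The difficulty is that the equation is ill-posed for complex $k$, so the two factors cannot be continued separately. We replace them by bases of complex geometrical optics (CGO) solutions, whose low frequencies are prescribed at $t=0$ and whose high frequencies are prescribed at $t=T$.

Several ingredients of this construction have precedents. Complex quasi-momenta go back to Thomas \cite{Th}. Integrating half of the frequencies forward and the other half backward is the basis of the inverse scattering transform for the KP-I equation \cite{Ma,Zh}, and it also appears in \cite{KPV}. The passage from initial and final states to CGO solutions is due, in $\R^n$, to \cite{CR1}. For a large potential, the two-point problem may fail to be solvable when the frequencies are separated near the origin. We avoid this by treating all the low frequencies as a single block.

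The counterexamples come from the Talbot effect \cite{BK} when $K$ is a point, and from the inverse function theorem in general. All our results assume that the entries of the scattering matrix are known with their phases. We do not address stability.

\subsection{Contents}
In Section \ref{sec:CGO} we construct the CGO solutions on the circle. Two estimates needed there are proved in Section \ref{sec:bounds}. Section \ref{sec:S} is devoted to the high-frequency limits of the scattering matrix and to the inverse problem on the circle. The uniqueness statements are proved in Section \ref{sec:uniq}, and the counterexamples are given in Section \ref{sec:non}.

Throughout, $\Tor$ has measure one, $e_a(x)=e^{ia\cdot x}$, and $B_{ab}=\langle Be_b,e_a\rangle$ for an operator $B$. The Hilbert--Schmidt class is denoted by $\HS$.

\section{Complex geometrical optics solutions on the circle}\label{sec:CGO}
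In this section and the next, $n=1$, $\Lambda=\Z$, and $V\in\V$ has \emph{zero mean}, that is, $\widehat V(t,0)=0$ for almost every $t$. Set
\[X=C([0,T];L^2(\Tor)),\qquad Y=L^1((0,T);L^2(\Tor)).\]
Multiplication by $V$ is bounded from $X$ to $Y$. Equations with a complex quasi-momentum are understood as systems of integral equations for the Fourier coefficients. For $c\in\Z$, let $P_{\le c}$ and $P_{>c}$ be the projections onto the corresponding frequencies.

The function $e^{i(zx-z^2t)}\mu(t,x)$, with $\mu$ periodic in $x$, solves the Schr\"odinger equation when
\begin{equation}\label{eq:mu}
i\partial_t\widehat\mu(t,m)=\omega_m(z)\widehat\mu(t,m)+\widehat{V\mu}(t,m),\qquad\omega_m(z)=m^2+2mz.
\end{equation}
If $\Im z\ge0$, the free evolution is bounded forward in time for $m\le0$, and backward in time for $m>0$. This leads us to the kernels
\[g_m(t;z)=\begin{cases}-ie^{-i\omega_m(z)t}\,\mathbf 1_{\{t>0\}}&m\le0,\\ \phantom{-}ie^{-i\omega_m(z)t}\,\mathbf 1_{\{t<0\}}&m>0,\end{cases}\]
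which satisfy
\begin{equation}\label{in:g}
|g_m(t;z)|\le e^{-2|m||t|\Im z},
\end{equation}
and to the operator $G_z$ given by
\[\widehat{G_zF}(t,m)=\int_0^Tg_m(t-s;z)\widehat F(s,m)\,\dd s.\]
By Minkowski's inequality, $\|G_z\|_{Y\to X}\le1$. Approximating $F$ by functions with finitely many Fourier modes, we see that $z\mapsto G_zF\in X$ is continuous for $\Im z\ge0$ and holomorphic for $\Im z>0$.

Write $\beta(t,z)=(G_zV)(t,\cdot)$, and let $\beta_m(t,z)$ be its Fourier coefficients. We split the operator of multiplication by $V$ as $V^{\rm d}+V^{\rm o}$, where
\[V^{\rm d}=P_{\le0}VP_{\le0}+P_{>0}VP_{>0}.\]
The next two lemmas will be proved in Section \ref{sec:bounds}.

\begin{lemma}\label{lem:bessel}
For all $t\in[0,T]$, $\Im z\ge0$ and $m\in\Z$,
\begin{equation}\label{in:bessel}
\sum_{b\in\Z}|\beta_m(t,z+b)|^2\le(T+\pi)\int_0^T|\widehat V(s,m)|^2\,\dd s.
\end{equation}
Moreover,
\begin{equation}\label{lim:tail}
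\lim_{R\to\infty}\ \sup_{t\in[0,T],\ \Im z\ge0}\ \sum_{b\in\Z:\,|z+b|\ge R}\|\beta(t,z+b)\|_{L^2(\Tor)}^2=0.
\end{equation}
\end{lemma}

\begin{lemma}\label{lem:GVG}
We have $\|G_zV^{\rm o}G_z\|_{Y\to X}\to0$ as $|z|\to\infty$ with $\Im z\ge0$.
\end{lemma}

\subsection{The two-point problem}
\begin{proposition}\label{prop:inverse}
There exist $\rho,C>0$ such that $\Id-G_zV$ has an inverse on $X$, of norm at most $C$, whenever $\Im z\ge0$ and $|z|\ge\rho$. The inverse is strongly continuous in this region and holomorphic in its interior.
\end{proposition}

\begin{proof}
The operator $G_zV^{\rm d}$ is the direct sum of a forward and a backward Volterra operator. Hence $\|(G_zV^{\rm d})^j\|\le2M^j/j!$, where $M=\int_0^T\|V(t,\cdot)\|_{L^\infty}\,\dd t$, and $R_z=(\Id-G_zV^{\rm d})^{-1}$ has norm at most $2e^M$. We have
\begin{align*}
\Id-G_zV&=(\Id-G_zV^{\rm d})(\Id-R_zG_zV^{\rm o}),\\
(R_zG_zV^{\rm o})^2&=R_z(G_zV^{\rm o}G_z)(\Id+V^{\rm d}R_zG_z)V^{\rm o}.
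\end{align*}
By Lemma \ref{lem:GVG}, the last operator has norm at most $1/2$ for large $|z|$. A Neumann series gives the uniformly bounded inverse. Its regularity in $z$ follows from that of $G_z$ and the resolvent identity.
\end{proof}

Consider $\Im k\ge0$ and integers $b\le c$ with $|k+c|\ge\rho$. Then the problem
\begin{equation}\label{pb:two}
i\partial_tu=H_ku+Vu,\qquad P_{\le c}\,u(0)=e_b,\qquad P_{>c}\,u(T)=0
\end{equation}
has a unique solution $u\in X$. Indeed, put $z=k+c$ and $u=e^{-iz^2t}e_c\,\mu$. By \eqref{eq:mu}, the problem is equivalent to
\begin{equation}\label{eq:integral}
\mu=e^{-i\omega_{b-c}(z)t}e_{b-c}+G_zV\mu.
\end{equation}
The solution depends continuously on $k$, and holomorphically in the interior of the region considered.

\subsection{A basis of solutions}
Set $V^\sharp(t,x)=\overline{V(t,-x)}$. Fix an integer $N\ge\rho+1$, where $\rho$ is valid for both $V$ and $V^\sharp$. We partition $\Z$ into the block $\{-N,\dots,N\}$ and the singletons $\{b\}$ with $|b|>N$. Let $b^-$ and $b^+$ denote the least and the greatest element of the block containing $b$. For $k$ in the half-strip
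\[\Omega=\{k\in\C:|\Re k|<1,\ \Im k\ge0\}\]
we have $|k+b^+|\ge\rho$ for every $b\in\Z$. Thus we can define $\psi_b(t,k)$ as the solution of \eqref{pb:two} with $c=b^+$.

We say that a map $[0,T]\times\Omega\to\HS$ is \emph{admissible} if it is continuous, and holomorphic in $k$ in the interior of $\Omega$.

\begin{theorem}\label{th:CGO}
The formula $\Psi(t,k)e_b=e^{i(k+b)^2t}\psi_b(t,k)$ defines a bounded invertible operator on $L^2(\Tor)$ for all $t\in[0,T]$ and $k\in\Omega$. Both $\Psi-\Id$ and $\Psi^{-1}-\Id$ are admissible.
\end{theorem}

\begin{proof}
If $|b|>N$, then $\Psi e_b=e_b\mu$, where $\mu=1+G_zV\mu$ and $z=k+b$. Consequently,
\[\mu-1=\beta(\cdot,z)+(\Id-G_zV)^{-1}G_z\big(V\beta(\cdot,z)\big),\]
and the Cauchy--Schwarz inequality gives
\[\|(\Psi(t,k)-\Id)e_b\|_{L^2}^2\le C\|\beta(t,k+b)\|_{L^2}^2+C\int_0^T\|\beta(s,k+b)\|_{L^2}^2\,\dd s.\]
By \eqref{lim:tail}, the sum of these terms over $|b|>B$ tends to zero as $B\to\infty$, uniformly in $[0,T]\times\Omega$. Each column of $\Psi$ is continuous in $(t,k)$ and holomorphic in $k$. Hence $\Psi-\Id$ is admissible.

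By the Fredholm alternative, invertibility will follow from injectivity. Let $\psi^\sharp_b$ be the solutions associated with $V^\sharp$, and fix $b,d\in\Z$. Let $u_a(t)$ be the coefficient of $e_a$ in $\psi_b(t,k)$. Let $v_a(t)$ be the complex conjugate of the coefficient of $e_{-a}$ in $\psi^\sharp_{-d}(t,-\overline k)$. Then
\[iu_a'=(k+a)^2u_a+\sum_l\widehat V(t,a-l)u_l,\qquad-iv_a'=(k+a)^2v_a+\sum_l\widehat V(t,l-a)v_l.\]
Integrating the derivative of $\sum_{|a|\le L}u_av_a$ and letting $L\to\infty$, we see that $\sum_au_av_a$ does not depend on $t$. The boundary conditions read
\begin{align*}
u_a(0)&=\delta_{ab}\quad(a\le b^+),&u_a(T)&=0\quad(a>b^+),\\
v_a(0)&=\delta_{ad}\quad(a\ge d^-),&v_a(T)&=0\quad(a<d^-).
\end{align*}
If $b^+<d^-$, the sum vanishes at $t=T$. Otherwise $d^-\le b$ and $d\le b^+$. In that case, at $t=0$, the terms with $a<d^-$ vanish and the others add up to $u_d(0)=\delta_{bd}$. Thus $\sum_au_av_a=\delta_{bd}$ in every case. The columns of $\Psi(t,k)$ therefore have a biorthogonal family of bounded functionals, and $\Psi(t,k)$ is injective.

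Finally, $\Psi^{-1}-\Id=-\Psi^{-1}(\Psi-\Id)$ is admissible.
\end{proof}

\section{The estimates for $G_z$}\label{sec:bounds}

\begin{proof}[Proof of Lemma \ref{lem:bessel}]
Since $\beta_0=0$, we may assume that $m\ne0$. We have
\[|\beta_m(t,z+b)|=\Big|\int_0^Tg_m(t-s;z)\widehat V(s,m)e^{2imbs}\,\dd s\Big|.\]
The functions $e^{2imbs}$, $b\in\Z$, are orthogonal on $(0,\pi\lceil T/\pi\rceil)$. Bessel's inequality and \eqref{in:g} yield \eqref{in:bessel}.

By \eqref{in:bessel}, the square root of the supremum in \eqref{lim:tail} is a seminorm in $V$ bounded by $(T+\pi)^{1/2}\|V\|_{L^2((0,T)\times\Tor)}$, uniformly in $R$. By density, it is enough to prove \eqref{lim:tail} when $V$ has finitely many Fourier coefficients, all in $C_c^\infty(0,T)$. In that case an integration by parts gives $\|\beta(t,z)\|_{L^2}\le C/(1+|z|)$, so the supremum is $O(1/R)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:GVG}]
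We can write $(G_zV^{\rm o}G_zF)(t)=\int_0^T\mathcal N(t,s)F(s)\,\dd s$, where
\[\mathcal N(t,s)_{ab}=\int_0^Tg_a(t-r;z)\widehat V(r,a-b)g_b(r-s;z)\,\dd r\]
if exactly one of $a$ and $b$ is positive, and the other entries vanish. Put $m=a-b$, and note that $|b|\le|m|$ for such pairs.

If $a>0\ge b$, the integral runs over $r>r_0=\max(t,s)$. If $a\le0<b$, it runs over $r<r_0=\min(t,s)$. Since $\omega_a(z)-\omega_b(z)=\omega_m(z+b)$, in both cases the product of the two kernels equals
\[e^{-i\omega_a(z)(t-r_0)}\,e^{-i\omega_b(z)(r_0-s)}\,e^{-i\omega_m(z+b)(r_0-r)}.\]
The first two factors have modulus at most one. Hence $|\mathcal N(t,s)_{ab}|\le|\beta_m(r_0,z+b)|$, and
\[\|\mathcal N(t,s)\|_\HS^2\le2\sup_{r\in[0,T]}\sum_{m\ne0}\sum_{|b|\le|m|}|\beta_m(r,z+b)|^2.\]
By \eqref{in:bessel}, the terms with $|m|>L$ have a small sum when $L$ is large, uniformly in $z$. In the remaining terms $|z+b|\ge|z|-L$, so their sum tends to zero as $|z|\to\infty$ by \eqref{lim:tail}. To conclude, note that $\|G_zV^{\rm o}G_z\|_{Y\to X}\le\sup_{t,s}\|\mathcal N(t,s)\|_\HS$.
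\end{proof}

\section{The scattering matrix}\label{sec:S}

\subsection{High-frequency limits}
Here $n$ and $\Lambda$ are arbitrary. The operator $\tU_t(k)=e^{itH_k}\U_t(k)$ is the solution, in the strong sense, of
\begin{equation}\label{eq:interaction}
\tU_t(k)=\Id-i\int_0^tA_k(s)\tU_s(k)\,\dd s,\qquad A_k(s)_{ab}=e^{is(|k+a|^2-|k+b|^2)}\widehat V(s,a-b).
\end{equation}
Since $\|A_k(s)\|=\|V(s,\cdot)\|_{L^\infty}$, it is bounded uniformly in $t$ and $k$. Moreover,
\begin{equation}\label{id:cov}
\U_t(k+\lambda)=e_{-\lambda}\,\U_t(k)\,e_\lambda\qquad\forall\lambda\in\Lambda,
\end{equation}
and the same identity holds for $\tU_t$.

Given a subgroup $M\subset\Lambda$, set $V^M=\sum_{m\in M}\widehat V(\cdot,m)e_m$. This is an average of translates of $V$, so it belongs to $\V$. Let $\tU^M_t(k)$ be the operator in \eqref{eq:interaction} associated with $V^M$.

\begin{lemma}\label{lem:average}
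Consider $\kappa\in\R^n$ and a sequence $\xi_j\in\R^n$ such that
\[m\cdot\xi_j\to m\cdot\kappa\quad\forall m\in M,\qquad|m\cdot\xi_j|\to\infty\quad\forall m\in\Lambda\setminus M.\]
If $f_j\to f$ weakly in $L^2(\Tor)$, then $\tU_T(\xi_j)f_j\to\tU^M_T(\kappa)f$ weakly.
\end{lemma}

\begin{proof}
The Fourier coefficients $c^j_a(t)$ of $\tU_t(\xi_j)f_j$ are uniformly bounded in $\ell^2(\Lambda)$, and they satisfy
\[c^j_a(t)=\widehat{f_j}(a)-i\sum_{m\in\Lambda}\int_0^te^{is(2m\cdot(\xi_j+a)-|m|^2)}\widehat V(s,m)c^j_{a-m}(s)\,\dd s.\]
In particular, they are equicontinuous in $t$. Every subsequence thus has a further subsequence along which $c^j_a\to c_a$ uniformly, for each $a$.

The terms with $|m|>L$ contribute at most $C\int_0^T(\sum_{|m|>L}|\widehat V(s,m)|^2)^{1/2}\,\dd s$, which tends to zero as $L\to\infty$. We may therefore pass to the limit term by term. The terms with $m\notin M$ disappear by the Riemann--Lebesgue lemma. Hence $\sum_ac_a(t)e_a$ is a bounded solution of the integral equation satisfied by $\tU^M_t(\kappa)f$, and the two coincide by Gronwall's lemma.
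\end{proof}

\begin{lemma}\label{lem:sequence}
Consider $k\in\R^n$, $m\in\Lambda\setminus\{0\}$, and $s$ in the closure of $m\cdot(k+\Lambda)$. There exist $\xi_j\in k+\Lambda$ such that $m\cdot\xi_j\to s$ and $|m'\cdot\xi_j|\to\infty$ for all $m'\in\Lambda\setminus\R m$.
\end{lemma}

\begin{proof}
Fix $\varepsilon>0$ and a finite set $F\subset\Lambda\setminus\R m$. Let $D$ be such that every point of $\R^n$ is within distance $D$ of $k+\Lambda$. Choose a finite set $E\subset\Lambda$ such that every point of $\overline{m\cdot\Lambda}$ of modulus at most $|s|+D|m|$ is within $\varepsilon$ of $m\cdot E$. Choose also $v\perp m$ with $m'\cdot v\ne0$ for all $m'\in F$.

For $r>0$, take $\eta\in k+\Lambda$ with $|\eta-rv|\le D$. The number $s-m\cdot\eta$ belongs to $\overline{m\cdot\Lambda}$ and has modulus at most $|s|+D|m|$. Thus some $\xi\in\eta+E$ satisfies $|m\cdot\xi-s|\le\varepsilon$. Moreover, $m'\cdot\xi=r\,m'\cdot v+O(1)$, so $|m'\cdot\xi|>1/\varepsilon$ for all $m'\in F$ if $r$ is large. Let $\varepsilon\to0$ while $F$ exhausts $\Lambda\setminus\R m$.
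\end{proof}

\subsection{Time-dependent potentials on the circle}

\begin{theorem}\label{th:circle}
Consider $n=1$, $\Lambda=\Z$ and $V_1,V_2\in\V$. If $\U^1_T(k)=\U^2_T(k)$ for all $k\in\R$, then $V_1$ and $V_2$ are gauge equivalent.
\end{theorem}

\begin{proof}
Put $c_j(t)=\widehat{V_j}(t,0)$. By Lemma \ref{lem:average} with $M=\{0\}$, the operator $\tU^j_T(k)$ tends weakly to $\exp(-i\int_0^Tc_j)\Id$ as $k\to\infty$. Hence $\int_0^T(c_1-c_2)\in2\pi\Z$, and the potentials $V_j-c_j$ also have equal scattering matrices. We may thus assume that $V_1$ and $V_2$ have zero mean, and we have to prove that $p=V_1-V_2$ vanishes.

For real $k$, set $Z(t,k)=\U^1_t(k)\U^2_t(k)^{-1}-\Id$. The operators $\tU^j_t(k)$, their inverses and their adjoints are strongly absolutely continuous in $t$. Differentiating, we obtain
\begin{equation}\label{eq:Z}
i\partial_tZ_{ab}=\omega_{a-b}(k+b)Z_{ab}+(V_1Z-ZV_2)_{ab}+\widehat p(t,a-b).
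\end{equation}
Since $Z(0,k)=Z(T,k)=0$, each of these equations can be integrated from either end of $[0,T]$. Therefore
\begin{equation}\label{id:Z}
Z_{ab}(t,k)=\int_0^Tg_{a-b}(t-s;k+b)\big[(V_1Z-ZV_2)_{ab}(s,k)+\widehat p(s,a-b)\big]\,\dd s.
\end{equation}

We first extend $Z$ to $\Omega$. Let $\psi^j_b$ and $\Psi_j$ be given by Theorem \ref{th:CGO} for $V_j$, with the same $N$. For $k\in(-1,1)$, the function $\U^2_t(k)\psi^1_b(0,k)$ solves the equation with potential $V_2$, and it agrees with $\psi^1_b$ at $t=0$ and at $t=T$. By uniqueness in \eqref{pb:two}, it equals $\psi^2_b$. Thus $\U^1_t(\U^2_t)^{-1}\psi^2_b=\psi^1_b$ for every $b$, which means that
\[Z(t,k)=\Psi_1(t,k)\Psi_2(t,k)^{-1}-\Id.\]
The right-hand side is admissible, and we take it as the definition of $Z$ on $\Omega$. Both sides of \eqref{id:Z} are then continuous in $\Omega$, holomorphic in its interior, and equal on $(-1,1)$. By the reflection principle, \eqref{id:Z} holds throughout $\Omega$.

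Next we bound $Z$. Write $Z=Z'+Z''$, where $Z''$ is the diagonal part of $Z$. Let $\alpha'(k)$ and $\alpha''(k)$ be the suprema in $t$ of the Hilbert--Schmidt norms of $Z'$ and $Z''$. They are finite because $Z$ is admissible. Put $v(t)=\|V_1(t,\cdot)\|_{L^\infty}+\|V_2(t,\cdot)\|_{L^\infty}$. As the potentials have zero mean, $V_1Z-ZV_2$ and $V_1Z'-Z'V_2$ have the same diagonal. Hence \eqref{id:Z} with $a=b$ gives
\[\alpha''(k)\le\|v\|_{L^1}\,\alpha'(k).\]
For $a\ne b$, the kernel in \eqref{id:Z} is bounded by $e^{-2|t-s|\Im k}$. Applying Minkowski's inequality to the first term and \eqref{in:bessel} to the second, we obtain
\[\alpha'(k)\le\frac{\|v\|_{L^2}}{(2\Im k)^{1/2}}\big(\alpha'(k)+\alpha''(k)\big)+(T+\pi)^{1/2}\|p\|_{L^2((0,T)\times\Tor)}.\]
These two inequalities give a uniform bound for large $\Im k$. By continuity, $\|Z(t,k)\|_\HS$ is bounded for $|\Re k|\le1/2$ and $\Im k\ge0$.

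Let $Jf(x)=f(-x)$. The potentials $V_j(t,-x)$ have propagators $J\U^j_t(-k)J$, so they satisfy the same hypotheses. Applying the previous argument to them, we extend $Z$ to the lower half-strip as well. By Morera's theorem, $Z(t,\cdot)$ is holomorphic for $|\Re k|<1$, and it is bounded in $\HS$ for $|\Re k|\le1/2$.

Finally, fix $t$ and $m$, and set $h(z)=Z_{m0}(t,z)$ for $z\in\R$. By \eqref{id:cov},
\[h(k+b)=Z_{m+b,b}(t,k)\qquad\forall k\in(-1,1),\ b\in\Z.\]
This extends $h$ holomorphically to each strip $|\Re z-b|<1$. The extensions agree on the overlaps, and they define a bounded entire function. Hence $h$ is constant. Since $\sum_b|h(b)|^2\le\|Z(t,0)\|_\HS^2<\infty$, the constant is zero. Thus $Z=0$, and \eqref{eq:Z} gives $p=0$.
\end{proof}

\subsection{Time-independent potentials on the circle}
For real potentials that do not depend on $t$, one quasi-momentum is enough.

\begin{proposition}\label{prop:static}
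Theorem \ref{th:static} holds for $n=1$ and $\Lambda=\Z$.
\end{proposition}

\begin{proof}
As in the previous proof, Lemma \ref{lem:average} with $\xi_j=k+j$, together with \eqref{id:cov}, reduces the matter to potentials with zero mean. Suppose that $p=V_1-V_2\ne0$. Write $U=\U^1_T(k)=\U^2_T(k)$ and $U_0=e^{-iTH_k}$.

For any bounded potential with zero mean, Bessel's inequality shows that $\int_0^tA_k(s)\,\dd s$ is bounded in $\HS$ on bounded intervals of time, exactly as in \eqref{in:bessel}. Iterating \eqref{eq:interaction}, we get
\begin{equation}\label{id:compact}
\tU_t(k)-\Id\in\HS\qquad\forall t>0.
\end{equation}
The operator $U$ commutes with $H_k+V_1$ and $H_k+V_2$, hence with $p$. By \eqref{id:compact}, the commutator $[U_0,p]$ is compact. Choose $m\ne0$ with $\widehat p(m)\ne0$. The entries $[U_0,p]_{m+b,b}$ tend to zero as $b\to\infty$, so the geometric sequence $e^{iT\omega_m(k+b)}$ tends to one. It is therefore identically one, which forces $T/\pi$ and $k$ to be rational. Consequently, $U_0^r=\Id$ for some $r\in\N$.

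Assume first that $U^r\ne\Id$. Then $U^r-\Id$ is a non-zero compact normal operator, so it has a finite-dimensional eigenspace $E\ne\{0\}$. This space is invariant under $p$. It is also invariant under the group generated by $H=H_k+V_1$, so it is spanned by eigenfunctions of $H$. Take $f\in E\setminus\{0\}$ and $\gamma\in\R$ with $pf=\gamma f$. As $p$ is not constant, $f$ vanishes on a set $S$ of positive measure.

The first two derivatives of a function in the Sobolev space $W^{2,2}$ vanish almost everywhere on its zero set. By induction, $H^jf=0$ almost everywhere on $S$ for all $j$. Hence each component of $f$ in an eigenspace of $H$ vanishes, with its derivative, almost everywhere on $S$. Uniqueness for ordinary differential equations gives $f=0$, a contradiction.

Assume now that $U^r=\Id$. Put $\tau=rT$, and let $V$ be either of the two potentials. We will show that $V=0$, which again contradicts $p\ne0$. For $s\in[0,1]$, let $\lambda_l(s)$ be the eigenvalues of $H_k+sV$ in increasing order, and let $f_l(s)$ be normalized eigenfunctions. Since
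\[|\lambda_l(s)-(k+b)^2|\,|\langle f_l(s),e_b\rangle|\le\|V\|_{L^\infty},\]
we have $f_l(s)\to0$ weakly as $l\to\infty$, uniformly in $s$. The operators $e^{-i\tau(H_k+sV)}-\Id$ are compact by \eqref{id:compact}, and they are norm continuous in $s$. Thus $e^{-i\tau\lambda_l(s)}\to1$ uniformly in $s$. Each $\lambda_l$ is continuous, and $\lambda_l(0),\lambda_l(1)\in(2\pi/\tau)\Z$. It follows that $\lambda_l(0)=\lambda_l(1)$ for all large $l$. Therefore
\[\theta(t)=\tr\big(e^{-t(H_k+V)}-e^{-tH_k}\big)\]
extends to an entire function of $t$.

On the other hand, expand $\theta(t)$ in its Duhamel series as $t\downarrow0$. The first-order term vanishes because $V$ has zero mean. The second-order term is
\begin{multline*}
t^2\sum_m|\widehat V(m)|^2\int_0^1(1-s)e^{-ts(1-s)m^2}\sum_be^{-t(k+b+sm)^2}\,\dd s\\
=\frac{\sqrt\pi}{2}\,t^{3/2}\big(\|V\|_{L^2}^2+o(1)\big).
\end{multline*}
By H\"older's inequality for Schatten norms, the other terms add up to $O(t^3\tr e^{-tH_k})=O(t^{5/2})$. Since $\theta$ is entire, $V=0$.
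\end{proof}

\section{Proof of uniqueness}\label{sec:uniq}
Let $m\in\Lambda$ be primitive, so that $M=\Z m$ equals $\Lambda\cap\R m$. Then $V^M(t,x)=P(t,m\cdot x)$, with $P$ of period $2\pi$ in its second variable. The closed span $\mathcal H_M$ of $\{e_b:b\in M\}$ is invariant under the evolution with potential $V^M$. For the quasi-momentum $\sigma m$, with $\sigma\in\R$, the restriction of this evolution to $\mathcal H_M$ is generated by
\[|m|^2(-i\partial_y+\sigma)^2+P(t,y),\qquad y\in\R/2\pi\Z.\]
After multiplying time by $|m|^2$, this is the equation on the circle considered in Theorem \ref{th:circle} and Proposition \ref{prop:static}.

\begin{proof}[Proof of Theorem \ref{th:modes} and of uniqueness in Theorem \ref{th:main}]
Every non-resonant vector is a multiple of a primitive non-resonant vector $m$. Given $\sigma\in\R$, apply Lemma \ref{lem:sequence} with $s=\sigma|m|^2$, and write $\xi_j=k+\lambda_j$. Necessarily $n\ge2$, so $|\lambda_j|\to\infty$. By compactness and \eqref{id:cov},
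\[\tU^1_T(\xi_j)-\tU^2_T(\xi_j)=e_{-\lambda_j}\big(\tU^1_T(k)-\tU^2_T(k)\big)e_{\lambda_j}\to0\]
strongly. Lemma \ref{lem:average} shows that $V_1^M$ and $V_2^M$ have the same scattering matrix at $\kappa=\sigma m$. Since $\sigma$ is arbitrary, Theorem \ref{th:circle} implies that $V_1^M$ and $V_2^M$ are gauge equivalent. This proves Theorem \ref{th:modes}. If $\Lambda$ has no resonant vectors, this conclusion holds for every primitive $m$, and so $V_1$ and $V_2$ are gauge equivalent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:static}]
For any primitive $m$, apply Lemma \ref{lem:sequence} with $s=m\cdot k$. By \eqref{id:cov} and Lemma \ref{lem:average}, the potentials $V_1^M$ and $V_2^M$ have the same scattering matrix at $\kappa=sm/|m|^2$. By Proposition \ref{prop:static}, their difference is constant. Hence $V_1-V_2$ is a constant $c$, and then $e^{-iTc}=1$.
\end{proof}

\begin{proof}[Proof of uniqueness in Theorem \ref{th:box}]
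Extend the potentials so that they are even and $2L_i$-periodic in each $x_i$. Thus $\Lambda=\prod_i(\pi/L_i)\Z$. The Dirichlet propagator is the restriction of $\U_T(0)$ to the functions that are odd in each variable.

Let $m$ be primitive and non-resonant, let $\sigma\in\R$, and take $\xi_j\in\Lambda$ from Lemma \ref{lem:sequence} with $k=0$ and $s=\sigma|m|^2$. The non-zero lattice vectors on the coordinate axes are resonant, so they are not parallel to $m$. Hence all the coordinates of $\xi_j$ diverge in modulus. For $b\in M$, set
\[f_j=e_{-\xi_j}\sum_{\epsilon}(\det\epsilon)\,e_{\epsilon(\xi_j+b)},\]
where $\epsilon$ runs over the diagonal matrices with entries $\pm1$. Then $f_j\to e_b$ weakly. Since $e_{\xi_j}f_j$ is odd in each variable, \eqref{id:cov} gives $\tU^1_T(\xi_j)f_j=\tU^2_T(\xi_j)f_j$. By Lemma \ref{lem:average} and Theorem \ref{th:circle}, all the non-resonant Fourier coefficients of $V_1-V_2$ vanish.

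Write $x=(x',x'')$, where $x'$ collects the variables $x_i$ with $L_i^2/L_1^2\in\Q$. By hypothesis, both groups of variables are non-empty. If $m=(\pi m_i/L_i)_i$, then $m\cdot\Lambda=\sum_i\pi^2m_iL_i^{-2}\Z$. Thus $m$ is non-resonant whenever it has non-zero components in both groups. It follows that
\[V_1-V_2=p'(t,x')+p''(t,x'').\]
This function vanishes near $\partial Q$. Taking $x'$ near a wall, we see that $p''$ does not depend on $x''$. In the same way, $p'$ does not depend on $x'$. Therefore $V_1-V_2$ is independent of $x$, and so it is zero.
\end{proof}

\section{Proof of non-uniqueness}\label{sec:non}

\subsection{One quasi-momentum}
A potential with suitable frequencies can be delayed by a Talbot length without changing the scattering matrix.

\begin{lemma}\label{lem:talbot}
Let $M\subset\Lambda$ be a subgroup with $M\cdot\Lambda\subset\delta\Z$, where $\delta>0$. Let $q\in\N$ be even and such that $\tau=\pi/(q\delta)<T$. Consider $V_1\in C_c^\infty((0,T-\tau)\times\Tor)$ with Fourier support in $qM$, extended by zero in $t$, and set
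\[V_2(t,x)=V_1(t-\tau,x-2\tau k).\]
Then $\U^1_T(k)=\U^2_T(k)$.
\end{lemma}

\begin{proof}
For $m\in M$ and $b\in\Lambda$ we have
\[\tau\big(|k+b+qm|^2-|k+b|^2\big)=2\tau qm\cdot k+2\pi\frac{m\cdot b}{\delta}+\pi q\frac{|m|^2}{\delta},\]
and the last two terms belong to $2\pi\Z$. Hence the operators in \eqref{eq:interaction} satisfy $A^2_k(t)=A^1_k(t-\tau)$. Since $A^1_k$ is supported in $(0,T-\tau)$, the two propagators at time $T$ coincide.
\end{proof}

If $m$ is resonant, take $M=\Z m$, $q$ large, and $V_1=\chi(t)\cos(qm\cdot x)$ with $\chi\in C_c^\infty(0,T-\tau)$ real and non-zero. This gives the smooth counterexample in Theorem \ref{th:main}.

For a box in which all the ratios $L_i^2/L_l^2$ are rational, take $M=\Lambda=\prod_i(\pi/L_i)\Z$ and $k=0$. Choose $V_1\ne0$ real, even and $2L_i/q$-periodic in each $x_i$, and vanishing near the hyperplanes $x_i=0$. As $q$ is even, $V_1$ and $V_2$ vanish near $\partial Q$. This completes the proof of Theorem \ref{th:box}.

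\subsection{Finitely many quasi-momenta}
Translating $V$ in $x$ conjugates $\U_T(k)$ by an operator that is diagonal in the Fourier basis. If $\U_T(k)$ is itself diagonal, it does not change. Furthermore, a non-zero potential with zero mean has a translate that is not gauge equivalent to it. Thus the next proposition completes the proof of Theorem \ref{th:main}.

\begin{proposition}
If $\Lambda$ has a resonant vector and $K\subset\R^n$ is finite, there exists a real $V\in\V\setminus\{0\}$ with zero mean such that $\U_T(k)$ is diagonal for all $k\in K$.
\end{proposition}

\begin{proof}
Let $m\cdot\Lambda=\delta\Z$ with $\delta>0$. Set $S=m\cdot K+\delta\Z$, choose $s_*\in\R\setminus S$, and put $S'=S\cup(s_*+\delta\Z)$. Distinct points of $S'$ are at distance at least some $d>0$. Let $q\in\N$ be large, to be fixed below, and put $h=q|m|^2\in\delta\Z$.

Let $\mathcal B$ be the real Banach space of sequences $P=(P_j)_{j\ge1}$ of complex functions with $\|P\|=\sum_j\|P_j\|_{L^2(0,T)}<\infty$. Setting $P_{-j}=\overline{P_j}$, we associate with $P$ the real potential
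\[V(t,x)=\sum_{j\ne0}P_j(t)e^{ijqm\cdot x},\]
which belongs to $\V$. Consider the self-adjoint operators $A(t)$ on $\ell^2(S')$ whose only non-zero entries are
\[A(t)_{s+jh,s}=e^{it\lambda_j(s)}P_j(t),\qquad\lambda_j(s)=2jqs+j^2qh,\qquad j\ne0.\]
Let $W(P)$ be the propagator at time $T$ of $i\partial_tu=A(t)u$. By \eqref{eq:interaction}, for $k\in K$ and $b\in\Lambda$, the closed span of $\{e_{b+jqm}:j\in\Z\}$ is invariant under $\tU_T(k)$. On it, $\tU_T(k)$ has the same matrix as $W(P)$ has on $\ell^2(s+h\Z)$, where $s=m\cdot(k+b)\in S$. It is therefore enough to find $P\ne0$ such that the restriction of $W(P)$ to the invariant subspace $\ell^2(S)$ is diagonal.

For matrices supported on the entries $(s+jh,s)$, consider the norm
\[\|B\|_*=\sum_{j\in\Z}\Big(\sum_{s\in S'}|B_{s+jh,s}|^2\Big)^{1/2}.\]
It dominates the operator norm and is invariant under taking adjoints. For each $j\ne0$, the frequencies $\lambda_j(s)$ are separated by at least $2d$. The classical upper inequality for separated frequencies \cite{In} states that
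\begin{equation}\label{in:ingham}
\Big\|\sum_sc_se^{-it\lambda_j(s)}\Big\|_{L^2(0,T)}\le C\|c\|_{\ell^2},
\end{equation}
with $C$ depending only on $T$ and $d$. By duality, $\|\int_0^tA\|_*\le2C\|P\|$. We also have $\|A(t)B\|_*\le\sum_{j\ne0}|P_j(t)|\,\|B\|_*$. Hence the term of order $r$ in the Dyson series of $W(P)$ is a real $r$-linear expression in $P$ of norm at most $2C(2\sqrt T)^{r-1}$. In particular, $P\mapsto W(P)-\Id$ is smooth near $0$ for the norm $\|\cdot\|_*$.

Define the self-adjoint operator $B(P)=\frac i2(W(P)-W(P)^*)$, and the map
\[\Theta:P\mapsto\big(B(P)_{s+jh,s}\big)_{j\ge1,\,s\in S'}\in\ell^1(\N;\ell^2(S')).\]
It is smooth near $0$, with $\Theta(0)=0$ and
\[(\Theta'(0)P)_{j,s}=\int_0^Te^{it\lambda_j(s)}P_j(t)\,\dd t.\]
Fix $\chi\in C_c^\infty(0,T)$ with $\int\chi=1$. For $c\in\ell^1(\N;\ell^2(S'))$, set
\[(Lc)_j(t)=\chi(t)\sum_{s\in S'}c_{j,s}e^{-it\lambda_j(s)}.\]
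By \eqref{in:ingham}, $L$ is bounded into $\mathcal B$. For each $j$, the operator $\Theta'(0)L$ acts on $\ell^2(S')$ by the matrix $\int\chi(t)e^{2ijq(s-s')t}\,\dd t$. Its diagonal entries equal one, and the others are $O(q^{-2}|s-s'|^{-2})$, uniformly in $j$. By Schur's test, we can fix $q$ so that $\|\Theta'(0)L-\Id\|\le1/2$. The inverse function theorem shows that $\Theta\circ L$ is a local diffeomorphism at $0$.

Consequently, there exist arbitrarily small $P\in\mathcal B$ for which the component $(1,s_*)$ of $\Theta(P)$ is non-zero and all the others vanish. Then $P\ne0$, and $B(P)$ is diagonal on $\ell^2(S)$. Since $W(P)$ is unitary and $\|W(P)-\Id\|<1$, we have
\[W(P)=(\Id-B(P)^2)^{1/2}-iB(P).\]
Hence $W(P)$ is also diagonal on $\ell^2(S)$.
\end{proof}

\end{document}
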